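\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{ex}[defin]{Example}
\newtheorem{quest}[defin]{Question}
\newcommand{\Z}{\mathbb Z_2}
\newcommand{\ulim}[1]{#1\text{-}\lim}

\title[Products of initially $\kappa$-compact groups]{Non-productivity of initial $\kappa$-compactness in topological groups from ultrafilters extending the club filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC: primary 54D20, 54H11; secondary 22A05, 54B10, 03E05}
\keywords{initial $\kappa$-compactness, products, topological group, club filter}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that for every uncountable regular cardinal $\kappa$ there is an initially $\kappa$-compact topological group whose square is not initially $\kappa$-compact. In particular, initial $\omega_1$-compactness is not productive. This settles, for all regular cardinals, van Douwen's problem of refuting the productivity of initial $\kappa$-compactness without additional axioms.

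More precisely, the least exponent at which the powers of a Boolean group fail to be initially $\kappa$-compact can be any integer greater than $1$, and it can be $\kappa^+$. Under GCH it cannot be an infinite cardinal below $\kappa$. We also obtain examples of spaces for some singular cardinals.
\end{abstract}

\section{Introduction}

\subsection{Some history}

A space is \emph{initially $\kappa$-compact} if each of its open covers of size at most $\kappa$ has a finite subcover. Assuming GCH, van Douwen \cite{vD93} proved that three statements about an infinite cardinal $\kappa$ are equivalent:

\begin{enumerate}[label=\alph*)]
\item every product of initially $\kappa$-compact spaces is initially $\kappa$-compact;
\item every product of two initially $\kappa$-compact spaces is initially $\kappa$-compact;
\item $\kappa$ is singular.
\end{enumerate}

Stephenson and Vaughan \cite{SV} had shown in ZFC that a) holds for singular strong limit cardinals. The implication c)$\rightarrow$a) needs some hypothesis, since Martin's Axiom refutes b) for all infinite $\kappa<\mathfrak c$ \cite{vD93}.

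For $\kappa=\omega$, statement b) is false in ZFC by the examples of Nov\'ak \cite{Nov} and Terasaka \cite{Ter}. Van Douwen's work left the problem of whether b) can be refuted in ZFC for an uncountable cardinal, for instance for $\omega_1$; see \cite{vD93} and the survey \cite{St}. To our knowledge, all previous counterexamples for uncountable $\kappa$ use additional axioms.

For topological groups, even the countable case took forty years. Van Douwen \cite{vD80} used Martin's Axiom to obtain two countably compact groups whose product is not countably compact. Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} obtained such groups in ZFC, and Tomita \cite{T19} used their work to realize every exponent from $2$ to $\omega_1$ as the first at which countable compactness fails. Recently, Trianon Fraga and Rodrigues \cite{TR} constructed countably compact topologies without non-trivial convergent sequences on all torsion-free Abelian groups of size $\mathfrak c$, also in ZFC. Groups without convergent sequences cannot serve for uncountable cardinals in ZFC. Under CH, separable closed subgroups of initially $\omega_1$-compact groups are compact, so such a group has non-trivial convergent sequences as soon as it is infinite.

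In this paper we prove b)$\rightarrow$c) in ZFC. In fact, c) already follows from the weaker statement

\begin{enumerate}[label=\alph*)]
\setcounter{enumi}{3}
\item the square of every initially $\kappa$-compact Boolean topological group is initially $\kappa$-compact.
\end{enumerate}

Given an uncountable regular $\kappa$ and $\theta\in\{2,3,\dots\}\cup\{\kappa^+\}$, we construct a Boolean group $G$ such that $G^\gamma$ is initially $\kappa$-compact for all $\gamma<\theta$ and $G^\theta$ is not (Theorem \ref{main}). We do not decide a) or b) for all singular cardinals that are not strong limits, although Example \ref{spaces} covers some of them.

The method comes from the paper of Bellini, Boero, Rodrigues and Tomita \cite{BBRT} on countably compact Abelian groups. They reduce arbitrary sequences to sequences of special types and give each of these its own selective ultrafilter. They then build homomorphisms with assigned limits by treating different sequences on pairwise disjoint intervals of $\omega$. Selectivity is what provides the intervals, through \cite[Lemma 2.6]{BBRT}, a lemma due to Tomita. On an uncountable regular cardinal, ultrafilters extending the club filter provide such intervals in ZFC. We apply this scheme modulo large compact subgroups, which take care of all sequences of length less than $\kappa$.

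\subsection{Basic facts and terminology}

All spaces are Tychonoff, and we work in ZFC. A \emph{club} is a closed unbounded subset of an uncountable regular cardinal. An ultrafilter on a regular cardinal $\lambda$ is \emph{uniform} if all its members have size $\lambda$. Ultrafilters that contain every club are uniform.

\begin{defin}
Let $p$ be an ultrafilter on a set $I$ and $s:I\to X$. We write $x=\ulim{p}s$ if $s^{-1}[V]\in p$ for every neighborhood $V$ of $x$.

A space is \emph{$\tau$-bounded} if each of its subsets of size at most $\tau$ is contained in a compact subset.
\end{defin}

These limits are unique, always exist in compact spaces, are computed coordinatewise in products, and are additive in Abelian topological groups. Products of $\tau$-bounded spaces are $\tau$-bounded. If $j:\lambda\to\lambda$ is injective and $p$ is uniform, then $j_*(p)=\{A:j^{-1}[A]\in p\}$ is uniform, and a $p$-limit of $s\circ j$ is a $j_*(p)$-limit of $s$.

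The next two propositions are well known.

\begin{prop}\label{criterion}
A space $X$ is initially $\kappa$-compact if and only if, for each infinite regular $\lambda\le\kappa$, every $s:\lambda\to X$ has a $p$-limit in $X$ for some uniform ultrafilter $p$ on $\lambda$.
\end{prop}

\begin{proof}
If $X$ is initially $\kappa$-compact, the closures of the tails of $s$ have a common point $x$. The preimages of the neighborhoods of $x$, together with the final segments of $\lambda$, extend to the required ultrafilter.

Otherwise, take an open cover without a finite subcover, of least possible size $\tau\le\kappa$. No subfamily of smaller size covers $X$. Unions of initial segments therefore give an increasing cover $(V_\xi:\xi<\operatorname{cf}\tau)$ by proper open subsets. A sequence with $s(\xi)\notin V_\xi$ has no limit along a uniform ultrafilter.
\end{proof}

Let $u$ be an ultrafilter on a set $\Phi$ and let $(q_F:F\in\Phi)$ be uniform ultrafilters on $\lambda$. Then
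\[\ulim{u}q_F=\{A\subseteq\lambda:\{F:A\in q_F\}\in u\}\]
is a uniform ultrafilter on $\lambda$.

\begin{prop}\label{iterated}
Let $q=\ulim{u}q_F$, let $s:\lambda\to X$, and let $Z\subseteq X$ be compact. If $s$ has a $q_F$-limit $x_F\in Z$ for all $F$ in some member of $u$, then $s$ has a $q$-limit in $Z$.
\end{prop}

\begin{proof}
Let $x\in Z$ be the $u$-limit of the points $x_F$, and let $V$ be an open neighborhood of $x$. The set of $F$ with $x_F\in V$ belongs to $u$, and $s^{-1}[V]\in q_F$ for each such $F$.
\end{proof}

An ultrafilter on the set of finite subsets of $B$ is \emph{fine} if it contains $\{F:b\in F\}$ for every $b\in B$. Fine ultrafilters exist because these sets have the finite intersection property.

\subsection{Notation for the groups}

Until the end of Section \ref{s.main}, $\kappa$ is an uncountable regular cardinal and $\theta$ is either an integer greater than $1$ or $\kappa^+$. Linear algebra is over the field $\Z$.

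\begin{defin}
Let $M=\Z^{\kappa\times\theta}$. We view its elements as matrices with rows $\eta<\kappa$ and columns $i<\theta$. Let $K$ be the group of all linear maps $M\to\Z$, with the topology of pointwise convergence. For $J\subseteq\kappa\times\theta$, put
\[K_J=\{x\in K: x(\chi)=0\text{ whenever $\chi$ vanishes on }J\}.\]
Define
\[N=\bigcup\{K_{\mu\times D}:\mu<\kappa,\ D\subseteq\theta,\ |D|\le\kappa\},\qquad N_\mu=N\cap K_{\mu\times\theta}\quad(\mu<\kappa).\]
Finally, $e_{\eta,i}\in N$ is given by $e_{\eta,i}(\chi)=\chi(\eta,i)$.
\end{defin}

The groups $K$ and $K_J$ are closed in $\Z^M$, hence compact. An element $x$ belongs to $K_J$ exactly when $x(\chi)$ depends only on $\chi|J$. Each $\chi\in M$ defines a continuous homomorphism $x\mapsto x(\chi)$ from $K$ to $\Z$. We say that $\chi$ \emph{annihilates} the subsets of its kernel.

\begin{lem}\label{basic}
The set $N$ is the increasing union of the subgroups $N_\mu$, and:
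\begin{enumerate}
\item $K_J\cap K_{J'}=K_{J\cap J'}$ for all $J,J'\subseteq\kappa\times\theta$;
\item each $N_\mu$ is $\kappa$-bounded, and $N$ is $\tau$-bounded for all $\tau<\kappa$;
\item $|N|\le 2^{2^\kappa}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is clear. A matrix vanishing on $J\cap J'$ is the sum of one vanishing on $J$ and one vanishing on $J'$, which gives (1).

By (1), each element of $N_\mu$ lies in some $K_{\mu\times D}$ with $|D|\le\kappa$. Taking the union of the sets $D$, any $\kappa$ elements of $N_\mu$ lie in a single compact group of this form. Since $\kappa$ is regular, fewer than $\kappa$ elements of $N$ lie in a single $N_\mu$. This proves (2).

For (3), there are at most $2^\kappa$ pairs $(\mu,D)$, and $K_{\mu\times D}$ is isomorphic to the algebraic dual of $\Z^{\mu\times D}$, which has at most $2^{2^\kappa}$ elements.
\end{proof}

\subsection{Structure of the article}

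Section \ref{s.ultra} supplies the ultrafilters and the disjoint intervals. Section \ref{s.types} reduces sequences in $N$ to two types. In Section \ref{s.ext} we extend a partial homomorphism across one interval, and in Section \ref{s.hom} we put these extensions together. The main theorem is proved in Section \ref{s.main}. Section \ref{s.more} deals with infinite exponents and singular cardinals, and Section \ref{s.q} lists what remains open.

\section{Ultrafilters extending the club filter}\label{s.ultra}

We need one ultrafilter for each sequence in $N$, and any $\kappa$ of them must have pairwise disjoint members. We use two classical theorems. By Solovay's theorem, $\kappa$ can be partitioned into $\kappa$ stationary sets \cite[Theorem 8.10]{Jech}. By the Hewitt--Marczewski--Pondiczery theorem, a product of at most $2^\kappa$ spaces of density at most $\kappa$ has density at most $\kappa$ \cite[Theorem 2.3.15]{Eng}. The proof below refines the usual way of counting ultrafilters with an independent family.

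\begin{lem}\label{family}
There is a set $\mathcal P$ of $2^{2^\kappa}$ ultrafilters on $\kappa$, each containing every club, with the following property. For every $\mathcal Q\subseteq\mathcal P$ with $|\mathcal Q|\le\kappa$, there are pairwise disjoint sets $V_p\in p$, for $p\in\mathcal Q$.
\end{lem}

\begin{proof}
Fix a set $\Lambda$ of size $2^\kappa$. Let $\Pi$ be the set of all injective maps $P:\kappa\to 2^A$, where $A$ ranges over the subsets of $\Lambda$ of size at most $\kappa$. Then $|\Pi|\le 2^\kappa$. Give $\kappa$ the discrete topology and choose a dense subset $\{d_\zeta:\zeta<\kappa\}$ of $\kappa^\Pi$. Partition $\kappa$ into stationary sets $(S_\zeta:\zeta<\kappa)$, and define $f_P:\kappa\to\kappa$ by
\[f_P(\xi)=d_\zeta(P)\qquad\text{for }\xi\in S_\zeta.\]
If $P_1,\dots,P_k$ are distinct and $\alpha_1,\dots,\alpha_k<\kappa$, then by density $\bigcap_{l}f_{P_l}^{-1}(\alpha_l)$ contains some $S_\zeta$. Hence it meets every club.

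For $z\in 2^\Lambda$ and $P\in\Pi$, there is at most one $\alpha$ such that $z$ extends $P(\alpha)$. Let $y_z(P)$ be this $\alpha$ if it exists, and $0$ otherwise. By the previous paragraph, some ultrafilter $p_z$ contains all clubs and all the sets $f_P^{-1}(y_z(P))$, $P\in\Pi$.

Let $(z_\alpha:\alpha<\kappa)$ be distinct elements of $2^\Lambda$. Choose $A\subseteq\Lambda$ with $|A|\le\kappa$ on which their restrictions are distinct, and put $P(\alpha)=z_\alpha|A$. Then $y_{z_\alpha}(P)=\alpha$, so the pairwise disjoint sets $f_P^{-1}(\alpha)$ belong to the respective ultrafilters $p_{z_\alpha}$. A smaller family of points can be enlarged to one of size $\kappa$. In particular $z\mapsto p_z$ is injective, and $\mathcal P=\{p_z:z\in2^\Lambda\}$ is as required.
\end{proof}

We fix such a set $\mathcal P$. The following lemma takes the place of \cite[Lemma 2.6]{BBRT}.

\begin{lem}\label{intervals}
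Let $\sigma\le\kappa$ and $\mu<\kappa$. Let $(p_k:k<\sigma)$ be distinct members of $\mathcal P$, and let $a_k:\kappa\to\kappa$ satisfy $a_k(\xi)>\xi$ for all $k$ and $\xi$. Then there are sets $U_k\in p_k$, contained in $[\mu,\kappa)$, such that the intervals
\[[\xi,a_k(\xi)),\qquad k<\sigma,\ \xi\in U_k,\]
are pairwise disjoint.
\end{lem}

\begin{proof}
Choose pairwise disjoint $V_k\in p_k$. The set
\[C=\{\delta<\kappa: a_k(\xi)<\delta\text{ whenever }\xi<\delta\text{ and }k<\min\{\sigma,\delta\}\}\]
is a club. Put $U_k=\{\xi\in V_k\cap C:\xi>k,\ \xi\ge\mu\}$, which belongs to $p_k$.

Let $\xi\in U_k$ and $\xi'\in U_{k'}$ with $(k,\xi)\ne(k',\xi')$. Then $\xi\neq\xi'$, since the sets $V_k$ are disjoint. If $\xi<\xi'$, say, then $k<\xi<\xi'$ and $\xi'\in C$, so $a_k(\xi)<\xi'$.
\end{proof}

\section{Types of sequences}\label{s.types}

Two types suffice. Sequences of the first type have limits by compactness, and sequences of the second type will have their limits assigned.

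\begin{defin}
Let $r$ be a uniform ultrafilter on $\kappa$. A sequence $s:\kappa\to N$ is \emph{$r$-bounded} if $s^{-1}[N_\mu]\in r$ for some $\mu<\kappa$.
\end{defin}

The $r$-bounded sequences form a linear subspace of $N^\kappa$.

\begin{defin}
Let $m$ be an integer with $1\le m<\theta$. A tuple $h=(h_l:l<m)$ of maps from $\kappa$ to $N$ is \emph{escaping of rank $m$} if, for every $\xi<\kappa$, the elements $h_0(\xi),\dots,h_{m-1}(\xi)$ are linearly independent modulo $N_\xi$. We denote by $\mathcal H$ the set of all escaping tuples.

For $h\in\mathcal H$, let $a_h(\xi)$ be the least $\mu$ such that $N_\mu$ contains all the $h_l(\xi)$. We also fix $D_h\subseteq\theta$ with $|D_h|\le\kappa$ such that $h_l(\xi)\in K_{\kappa\times D_h}$ for all $l$ and $\xi$.
\end{defin}

Note that $a_h(\xi)>\xi$. By Lemma \ref{basic}(3), $|\mathcal H|\le(2^{2^\kappa})^\kappa=2^{2^\kappa}$.

\begin{lem}\label{types}
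Let $r$ be a uniform ultrafilter on $\kappa$, let $A\in r$, and let $m$ be an integer with $1\le m<\theta$. Suppose that $s_0,\dots,s_{m-1}\in N^\kappa$ are linearly independent modulo the $r$-bounded sequences. Then there is a strictly increasing $j:\kappa\to A$ such that $(s_l\circ j:l<m)\in\mathcal H$.
\end{lem}

\begin{proof}
For each $\xi<\kappa$ and each non-trivial linear combination $s$ of the $s_l$, the set $\{\eta:s(\eta)\notin N_\xi\}$ belongs to $r$. There are only finitely many such combinations. Hence the set of $\eta\in A$ for which $s_0(\eta),\dots,s_{m-1}(\eta)$ are independent modulo $N_\xi$ belongs to $r$, and so is unbounded. Recursively, choose $j(\xi)$ in this set above all earlier values of $j$.
\end{proof}

\section{Extensions of partial homomorphisms}\label{s.ext}

A map from a subset of $\kappa\times\theta$ to $\Z$ will be identified with its extension by zero to an element of $M$. Prescribing the first $\xi$ rows of a matrix determines its action on $N_\xi$. We now show how to prescribe the rows in the next interval.

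\begin{lem}\label{step}
Let $h\in\mathcal H$ have rank $m$, let $\xi<\kappa$, and put $Q=[\xi,a_h(\xi))$. For every $\chi_0\in\Z^{\xi\times\theta}$ there is $\psi\in\Z^{Q\times\theta}$ such that
\[h_l(\xi)(\chi)=0\quad\text{for all $l<m$ and all $\chi\in M$ extending $\chi_0\cup\psi$.}\]
Moreover:
\begin{enumerate}[label=\roman*)]
\item if $\theta$ is finite, $\psi$ can be chosen so that none of its rows $\eta\in Q$ is zero;
\item if $i\in\theta\setminus D_h$, $\psi$ can be chosen so that $\psi(\eta,i)=1$ for all $\eta\in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Define a linear map $L:\Z^{Q\times\theta}\to\Z^m$ by $L(\psi)=(h_l(\xi)(\psi):l<m)$. We claim that $L$ is onto. If not, some non-trivial linear combination $x$ of the $h_l(\xi)$ vanishes on $\Z^{Q\times\theta}$. Since $x$ depends only on the rows below $a_h(\xi)$, it then vanishes on every matrix that is zero on $\xi\times\theta$. Thus $x\in N_\xi$, contrary to $h\in\mathcal H$.

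Choose $\psi$ with $L(\psi)=(h_l(\xi)(\chi_0):l<m)$. If $\chi$ extends $\chi_0\cup\psi$, then
\[h_l(\xi)(\chi)=h_l(\xi)(\chi_0)+h_l(\xi)(\psi)=0.\]

For i), let $Z$ be the set of $\eta\in Q$ such that row $\eta$ of $\psi$ is zero. For $v\in\Z^\theta$, let $\psi_v$ have row $v$ at each $\eta\in Z$ and zero rows elsewhere. The map $v\mapsto L(\psi_v)$ is linear from $\Z^\theta$ to $\Z^m$, and $m<\theta$. So $L(\psi_v)=0$ for some $v\ne0$, and we replace $\psi$ by $\psi+\psi_v$.

For ii), observe that changing column $i$ of $\psi$ does not change $L(\psi)$.
\end{proof}

\section{Homomorphisms with assigned limits}\label{s.hom}

\begin{defin}
Fix an injection $h\mapsto p_h$ of $\mathcal H$ into $\mathcal P$. For $h\in\mathcal H$ of rank $m$ and $l<m$, let
\[g_{h,l}=\ulim{p_h}h_l\in K.\]
For $\mathcal G\subseteq\mathcal H$, let $T_{\mathcal G}$ be the closed subgroup of $K$ generated by the points $g_{h,l}$ with $h\in\mathcal G$.
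\end{defin}

\begin{defin}
Let $\mathcal G\subseteq\mathcal H$ and $\mu<\kappa$. A \emph{schedule for $\mathcal G$ above $\mu$} is a family $(U_h:h\in\mathcal G)$ such that $U_h\in p_h$, $U_h\subseteq[\mu,\kappa)$, and the intervals $[\xi,a_h(\xi))$, for $h\in\mathcal G$ and $\xi\in U_h$, are pairwise disjoint. Given a schedule, we write
\[R_h=\bigcup_{\xi\in U_h}[\xi,a_h(\xi)).\]
\end{defin}

By Lemma \ref{intervals}, schedules exist above every $\mu$ whenever $|\mathcal G|\le\kappa$. The sets $R_h$ are pairwise disjoint. The restriction of a schedule to a subset of $\mathcal G$ is again a schedule.

\begin{prop}\label{hom}
Let $(U_h:h\in\mathcal G)$ be a schedule above $\mu$.
\begin{enumerate}
\item If $\theta$ is finite, some $\chi\in M$ annihilates $N_\mu+T_{\mathcal G}$ and has a non-zero row at every $\eta\ge\mu$.
\item For every $i<\theta$, some $\chi\in M$ annihilates $N_\mu+T_{\mathcal G}$ and satisfies $\chi(\eta,i)=1$ for all $\eta\ge\mu$ outside $\bigcup\{R_h:h\in\mathcal G,\ i\in D_h\}$.
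\end{enumerate}
\end{prop}

\begin{proof}
Let the rows of $\chi$ below $\mu$ be zero. Let every row $\eta\ge\mu$ that lies in no interval of the schedule consist of ones.

We define the remaining rows by recursion on the left endpoints of the intervals. Consider $[\xi,a_h(\xi))$, where $\xi\in U_h$. Since the intervals are disjoint, $\chi$ is already defined on $\xi\times\theta$ and is not yet defined on any row of this interval. Fill in these rows by Lemma \ref{step}. For (1), use clause i) of that lemma. For (2), use clause ii) whenever $i\notin D_h$.

The resulting matrix has the stated rows and annihilates $N_\mu$. For $h\in\mathcal G$ we have $h_l(\xi)(\chi)=0$ for all $\xi\in U_h$. As $U_h\in p_h$, it follows that $g_{h,l}(\chi)=0$. The kernel of $x\mapsto x(\chi)$ is a closed subgroup of $K$, so it contains $N_\mu+T_{\mathcal G}$.
\end{proof}

\section{The group and the proof of the main theorem}\label{s.main}

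\begin{defin}
Let $T=\bigcup\{T_{\mathcal G}:\mathcal G\subseteq\mathcal H,\ |\mathcal G|\le\kappa\}$ and $G=N+T$, with the topology inherited from $K$.
\end{defin}

Any $\kappa$ elements of $T$ lie in a single compact group $T_{\mathcal G}$ with $|\mathcal G|\le\kappa$. Thus $T$ is a $\kappa$-bounded subgroup of $K$, and $G$ is a Boolean topological group. A sum of two compact sets is compact, so by Lemma \ref{basic}(2), $G$ is $\tau$-bounded for every $\tau<\kappa$.

\begin{prop}\label{positive}
For every cardinal $\gamma<\theta$, the group $G^\gamma$ is initially $\kappa$-compact.
\end{prop}

\begin{proof}
Note that $\gamma\le\kappa$. Since $G^\gamma$ is $\tau$-bounded for all $\tau<\kappa$, Proposition \ref{criterion} leaves only sequences of length $\kappa$ to consider. Write the coordinates of such a sequence as $y_i+t_i$, for $i<\gamma$, with $y_i\in N^\kappa$ and $t_i\in T^\kappa$. Each $t_i$ has a limit in $T$ along every ultrafilter. It therefore suffices to find a uniform ultrafilter $q$ along which every $y_i$ has a limit in $G$.

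Fix a uniform ultrafilter $r$ on $\kappa$, and let $Y\subseteq N^\kappa$ be the linear span of the $y_i$. Choose a basis $B_0$ of the subspace of $r$-bounded members of $Y$, and extend it to a basis $B=B_0\mathbin{\dot\cup}B_1$ of $Y$. Then $|B|\le\gamma$, and $B_1$ is linearly independent modulo the $r$-bounded sequences. For $b\in B_0$, choose $A_b\in r$ such that $b[A_b]$ is contained in some $N_\mu$. By Lemma \ref{basic}(2), $b[A_b]$ lies in a compact set $Z_b\subseteq N$.

For each finite $F\subseteq B$ we define a uniform ultrafilter $q_F$ such that
\begin{enumerate}[label=(\alph*)]
\item $\ulim{q_F}b\in Z_b$ for $b\in F\cap B_0$, and
\item $\ulim{q_F}b\in T$ for $b\in F\cap B_1$.
\end{enumerate}
If $F\cap B_1=\emptyset$, let $q_F=r$. Otherwise, enumerate $F\cap B_1$ as $s_0,\dots,s_{m-1}$, and note that $m\le\gamma<\theta$. Apply Lemma \ref{types} to $A=\bigcap\{A_b:b\in F\cap B_0\}$, with the empty intersection understood as $\kappa$. We obtain $j:\kappa\to A$ with $h=(s_l\circ j:l<m)\in\mathcal H$. Put $q_F=j_*(p_h)$. Then (a) holds because $A\in q_F$, and (b) holds because $\ulim{q_F}s_l=g_{h,l}$.

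Let $u$ be a fine ultrafilter on the finite subsets of $B$, and let $q=\ulim{u}q_F$. Fix $b\in B$. The points $\ulim{q_F}b$, for $F\ni b$, lie in a compact subset of $G$. For $b\in B_0$ this is (a). For $b\in B_1$ it follows from (b), since there are at most $\kappa$ such points and $T$ is $\kappa$-bounded. By Proposition \ref{iterated}, $b$ has a $q$-limit in $G$. Every $y_i$ is a finite sum of members of $B$, so it also has a $q$-limit in $G$.
\end{proof}

\begin{prop}\label{negative}
The group $G^\theta$ is not initially $\kappa$-compact.
\end{prop}

\begin{proof}
Suppose that the sequence $\eta\mapsto(e_{\eta,i}:i<\theta)$ has a $q$-limit $(x_i:i<\theta)\in G^\theta$ for some uniform ultrafilter $q$ on $\kappa$. Then, for every $\chi\in M$ and $i<\theta$,
\begin{equation}\label{eq}
\{\eta<\kappa:\chi(\eta,i)=x_i(\chi)\}\in q.
\end{equation}
For each $i$, choose $\mu_i<\kappa$ and $\mathcal G_i\subseteq\mathcal H$ with $|\mathcal G_i|\le\kappa$ and $x_i\in N_{\mu_i}+T_{\mathcal G_i}$.

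\emph{Case 1: $\theta$ is finite.} Let $\mu=\max_i\mu_i$, and take a schedule for $\bigcup_i\mathcal G_i$ above $\mu$. Proposition \ref{hom}(1) gives $\chi$ such that $x_i(\chi)=0$ for all $i$, while every row $\eta\ge\mu$ is non-zero. Intersecting the finitely many sets in \eqref{eq}, we see that the set of zero rows of $\chi$ belongs to $q$. This contradicts the uniformity of $q$.

\emph{Case 2: $\theta=\kappa^+$.} The set $\bigcup\{D_h:h\in\mathcal G_0\}$ has size at most $\kappa$, so we can pick $i<\theta$ outside it. Let $\mu=\max\{\mu_0,\mu_i\}$, take a schedule for $\mathcal G_0\cup\mathcal G_i$ above $\mu$, and put $R=\bigcup\{R_h:h\in\mathcal G_0\}$.

If $R\notin q$, apply Proposition \ref{hom}(2) to column $0$ and the restriction of the schedule to $\mathcal G_0$. We get $\chi$ with $x_0(\chi)=0$ and $\chi(\eta,0)=1$ on $[\mu,\kappa)\setminus R$. This set belongs to $q$, contradicting \eqref{eq}.

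If $R\in q$, apply Proposition \ref{hom}(2) to column $i$ and the restriction of the schedule to $\mathcal G_i$. Any $h\in\mathcal G_i$ with $i\in D_h$ lies outside $\mathcal G_0$, so $R_h\cap R=\emptyset$. We get $\chi$ with $x_i(\chi)=0$ and $\chi(\eta,i)=1$ on $R$, again contradicting \eqref{eq}.

The conclusion now follows from Proposition \ref{criterion}.
\end{proof}

Propositions \ref{positive} and \ref{negative} give the main result.

\begin{teo}\label{main}
Let $\kappa$ be an uncountable regular cardinal, and let $\theta$ be an integer greater than $1$ or $\kappa^+$. There is a Hausdorff Boolean topological group $G$ such that:
\begin{enumerate}
\item $G$ is $\tau$-bounded for every $\tau<\kappa$;
\item $G^\gamma$ is initially $\kappa$-compact for every cardinal $\gamma<\theta$;
\item $G^\theta$ is not initially $\kappa$-compact.\qed
\end{enumerate}
\end{teo}

By (1), all powers of $G$ are initially $\tau$-compact for every infinite $\tau<\kappa$. The failure in (3) thus occurs exactly at $\kappa$.

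\begin{cor}\label{equiv}
Each of the statements a), b) and d) of the introduction implies that $\kappa$ is singular. If $\kappa$ is regular or a strong limit cardinal, then a), b), c) and d) are equivalent.
\end{cor}

\begin{proof}
Clearly a)$\rightarrow$b)$\rightarrow$d). For uncountable regular $\kappa$, Theorem \ref{main} with $\theta=2$ refutes d). For $\kappa=\omega$, there are two countably compact Boolean groups whose product $H$ is not countably compact \cite{HMRS}, and also a countably compact Boolean group whose square is not countably compact \cite{T19}. Thus d)$\rightarrow$c). Finally, a) holds for singular strong limit cardinals by \cite{SV}.
\end{proof}

\section{More examples}\label{s.more}

\subsection{Infinite exponents}

For countable compactness, the first failing exponent of a group can be $\omega$ \cite{T19}. The next proposition shows that this has no ZFC analogue for uncountable cardinals.

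\begin{prop}\label{sharp}
Let $\gamma$ be infinite with $2^\gamma\le\kappa$. If all finite powers of a space $X$ are initially $\kappa$-compact, then so is $X^\gamma$.
\end{prop}

\begin{proof}
A regular space of density at most $\gamma$ has weight at most $2^\gamma$. Hence the closure in $X$ of a set of size at most $\gamma$ is initially $\kappa$-compact and has weight at most $\kappa$, so it is compact. Thus $X$ is $\gamma$-bounded.

Let $\lambda\le\kappa$ be infinite and regular, and let $s_i:\lambda\to X$ for $i<\gamma$. For each finite $F\subseteq\gamma$, choose a uniform ultrafilter $q_F$ on $\lambda$ along which all $s_i$ with $i\in F$ have limits. Let $u$ be a fine ultrafilter on the finite subsets of $\gamma$. By Proposition \ref{iterated} and $\gamma$-boundedness, every $s_i$ has a limit along $\ulim{u}q_F$.
\end{proof}

Consequently, under GCH and for uncountable regular $\kappa$, the exponents below $\kappa$ at which initial $\kappa$-compactness can first fail for an initially $\kappa$-compact group are exactly the integers greater than $1$.

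\subsection{Spaces for some singular cardinals}

If no group structure is required, the intervals determined by clubs give a direct example, which also reaches some singular cardinals. As in \cite{Nov,Ter}, it consists of two subspaces of a \v Cech--Stone compactification with small intersection.

For an uncountable regular $\lambda$, let $\mathfrak b_\lambda$ be the least size of a family $\mathcal C$ of clubs of $\lambda$ for which there is no club $C'$ with $C'\setminus C$ bounded for all $C\in\mathcal C$. This is the usual unbounding number of $\lambda$. Diagonal intersections show that $\mathfrak b_\lambda>\lambda$.

\begin{ex}\label{spaces}
Let $\lambda$ be uncountable and regular, and let $\lambda\le\kappa<\mathfrak b_\lambda$. There are two initially $\kappa$-compact subspaces of $\beta\lambda$ whose product is not initially $\lambda$-compact.
\end{ex}

\begin{proof}
We regard $\beta\lambda$ as the space of ultrafilters on $\lambda$. Fix a stationary $S\subseteq\lambda$. For clubs $C$ and $D$, put
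\[S_D=\{\eta\in[\min D,\lambda):\max(D\cap(\eta+1))\in S\},\]
\[E_C=\{q\in\beta\lambda: q\text{ is uniform and }S_D\in q\text{ for every club }D\subseteq C\}.\]
Each $E_C$ is compact. If $C'\setminus C$ is bounded, then $E_C\subseteq E_{C'}$: for every club $D\subseteq C'$, the sets $S_D$ and $S_{D\cap C}$ agree on a final segment. Let $X_S$ consist of the non-uniform ultrafilters together with all the sets $E_C$.

We check that $X_S$ is initially $\kappa$-compact. Let $s:\tau\to X_S$, where $\tau\le\kappa$ is infinite and regular. Passing to a subsequence of length $\tau$, we may assume that the terms are all uniform or all non-uniform. In the first case they lie in a single compact set $E_C$, because $\tau<\mathfrak b_\lambda$.

In the second case, let $a(\xi)<\lambda$ be least with $[0,a(\xi))\in s(\xi)$. If $a$ is bounded by some $\mu<\lambda$ on a set of size $\tau$, the corresponding subsequence lies in the closure of $\mu$, a compact subset of $X_S$. This always happens when $\tau\ne\lambda$. Otherwise $\tau=\lambda$, and after passing to a further subsequence we have $a(\xi)>\xi$ for all $\xi$. Then $[\xi,a(\xi))\in s(\xi)$.

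Let $p$ be an ultrafilter containing $S$ and all clubs, and let $q=\ulim{p}s$ in $\beta\lambda$. The ultrafilter $q$ contains all final segments, so it is uniform. Consider the club
\[C=\{\delta<\lambda:a(\xi)<\delta\text{ for all }\xi<\delta\}.\]
If $D\subseteq C$ is a club and $\xi\in D\cap S$, then $D\cap[\xi,a(\xi))=\{\xi\}$. Hence $[\xi,a(\xi))\subseteq S_D$, and $S_D\in s(\xi)$. Since $D\cap S\in p$, we get $S_D\in q$. Thus $q\in E_C\subseteq X_S$, and Proposition \ref{criterion} applies.

Now let $S$ and $S'$ be disjoint stationary sets. No uniform ultrafilter $q$ lies in both $X_S$ and $X_{S'}$. Otherwise, taking $D$ to be the intersection of two witnessing clubs, $q$ would contain the disjoint sets $S_D$ and $S'_D$. The $q$-limit of $\xi\mapsto(\xi,\xi)$ in $\beta\lambda\times\beta\lambda$ is $(q,q)$. So this sequence has no limit in $X_S\times X_{S'}$ along any uniform ultrafilter.
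\end{proof}

Taking $\lambda=\kappa$ gives a second proof of b)$\rightarrow$c) for uncountable $\kappa$. For singular cardinals we obtain the following.

\begin{cor}
If b) holds for $\kappa$, then $\mathfrak b_\lambda\le\kappa$ for every uncountable regular $\lambda<\kappa$.\qed
\end{cor}

\section{Questions}\label{s.q}

Corollary \ref{equiv} leaves only the singular cardinals that are not strong limits. Suppose that every infinite regular $\lambda\le\kappa$ carries a uniform ultrafilter $p$ with a base of size at most $\kappa$. In an initially $\kappa$-compact space, the closures of the sets $s[A]$, for $A$ in such a base, have a common point, and this point is a $p$-limit of $s$. Hence a) holds. A negative answer to the next question would therefore require a ZFC lower bound on the characters of uniform ultrafilters.

\begin{quest}
Is it consistent that initial $\kappa$-compactness is productive for some singular $\kappa$ that is not a strong limit cardinal?
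\end{quest}

The consistent examples in \cite{vD93} are normal spaces. We make no such claim for ours.

\begin{quest}
Are there, in ZFC, two normal initially $\omega_1$-compact spaces whose product is not initially $\omega_1$-compact?
\end{quest}

Theorem \ref{main} and Proposition \ref{sharp} do not cover the exponent $\kappa$ or the exponents above $\kappa^+$.

\begin{quest}
Let $\kappa$ be uncountable and regular. Is there, in ZFC, a topological group whose first power that is not initially $\kappa$-compact has exponent $\kappa$? Which exponents above $\kappa^+$ can occur?
\end{quest}

\end{document}
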